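# A short proof of the ghost-refactoring theorem of differential refinement logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prebet and Platzer justify adding ghost variables to a hybrid program by deriving the equivalence C(α); x:=∗ = C(α; x:=∗); x:=∗ in differential refinement logic. Their proof uses two structural inductions, three loop-induction arguments and two additional axioms. We give a proof with one structural induction, one loop-induction argument and no additional axiom. The induction over programs is replaced by the observation that a certain program equivalence, read as a formula, does not have x free. The proof also gives a stronger theorem.

## 1. The theorem and what is new

Differential refinement logic dRL [4, 2] extends differential dynamic logic with formulas α ≤ β. Such a formula holds in a state if every final state that the hybrid program α can reach from there can also be reached by β. The formula α = β stands for α ≤ β ∧ β ≤ α. The program x:=∗ gives x an arbitrary value, so appending it to two programs compares them while ignoring the final value of x.

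A *context* is an expression built from holes □ and fixed programs γ:

$$C ::= \square \mid \gamma \mid C;C \mid C\cup C \mid C^{*}.$$

We write C(α) for the result of filling the holes with α. Section 4 treats holes inside tests and evolution domains. We write ⊢ for derivability in the dRL calculus of [2].

**Theorem A** (Prebet and Platzer [1, Theorem 2]). *If x is fresh in C and not free in α, then*

$$\vdash\quad C(\alpha);\,x{:=}{*}\;=\;C(\alpha;\,x{:=}{*});\,x{:=}{*}.$$

This is the main technical result of [1]. It allows an equivalence that introduces a ghost variable to be applied inside a larger program, including under loops. It asserts derivability, so a semantic argument for validity would not suffice.

**Previous work.** The only earlier proof I know is in [1, Appendix C]. It has three stages.

1. Two axioms are added to the calculus and proved sound semantically. One commutes x:=∗ with programs in which x is fresh. The other says that a differential equation overwrites its differential symbol.
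2. An induction over all hybrid programs γ derives x:=∗; γ; x:=∗ = γ; x:=∗ when x is not free in γ. Its loop case needs an auxiliary identity, proved by two loop inductions.
3. An induction over C derives the theorem. Its loop case needs another auxiliary identity and a third loop induction.

Hiding an unread variable behind a final assignment is an older technique, used in Kleene algebra with tests by Angus and Kozen [6]. Hellwig, Qian and Platzer [7] make refinement on a subset of the variables a primitive of a different logic.

**What is new.** We remove stage 1, replace stage 2 by a few lines without induction or case analysis, and remove the auxiliary identity from stage 3. We obtain Theorem A from the following stronger statement. Fix x, and call a program or formula *blind* if x is not among its free variables. A blind program may write x, and may read x after writing it.

**Theorem B.** *Let β and the fixed programs of C be blind. If* ⊢ α; x:=∗ ≤ β; x:=∗, *then*

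$$\vdash\quad C(\alpha);\,x{:=}{*}\;\le\;C(\beta);\,x{:=}{*}.$$

Here α is arbitrary, C may have several holes, and x need not be fresh in C.

Two ingredients are borrowed. The loop rule is the usual one of Kleene algebra [5]. The combination of the axioms (det) and (vac) below appears in [1, proof of Lemma 3], where it is applied to one particular equivalence of differential equations. Our observation is that it handles all programs at once and makes stage 2 immediate. No lemma or theorem of [1] is assumed.

## 2. The part of the calculus we use

We write αβ for α;β and 1 for ?true. The symbol ≡ denotes syntactic identity. As in [2, 3], differential symbols y′ are themselves variables. Thus x may be a differential symbol, and the assignment axioms apply to it, as they do in the proofs of [1].

### Free variables

FV, BV and MBV denote the syntactically computed sets of free, bound and must-bound variables [2, 3]. Must-bound variables are those written on every execution path. We need the following clauses of the definitions:

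$$
\begin{aligned}
&FV(x{:=}0)=FV(x{:=}{*})=\emptyset, && MBV(x{:=}0)=MBV(x{:=}{*})=\{x\},\\
&FV(\alpha\beta)=FV(\alpha)\cup\big(FV(\beta)\setminus MBV(\alpha)\big), && MBV(\alpha\beta)=MBV(\alpha)\cup MBV(\beta),\\
&FV(\alpha\cup\beta)=FV(\alpha)\cup FV(\beta), && FV(\alpha^*)=FV(\alpha).
\end{aligned}
$$

In particular, blind programs are closed under sequence, choice and repetition. For refinements, the definition in [2, §3.3] is

$$FV(\alpha\le\beta)=FV(\alpha)\cup FV(\beta)\cup\Big(\big(BV(\alpha)\cup BV(\beta)\big)\setminus\big(MBV(\alpha)\cap MBV(\beta)\big)\Big).$$

Hence:

**(F)** If α and β are blind and x is must-bound in both, then the formula α ≤ β is blind.

### Algebraic laws

The calculus includes first-order reasoning and the rule G, which infers [α]φ from φ. Refinement is reflexive and transitive, and sequencing is associative with unit 1. We also use these axioms of [2]:

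$$
\begin{aligned}
&(\alpha\cup\beta)\gamma=\alpha\gamma\cup\beta\gamma,\\
&\alpha\cup\beta\le\gamma\;\leftrightarrow\;\alpha\le\gamma\wedge\beta\le\gamma,\\
&\alpha\le\gamma\wedge[\alpha](\beta\le\delta)\;\to\;\alpha\beta\le\gamma\delta,\\
&1\cup\alpha\alpha^*=\alpha^*,\\
&[\alpha^*](\alpha\beta\le\beta)\;\to\;\alpha^*\beta\le\beta.
\end{aligned}
$$

The second makes choice a least upper bound, and hence monotone for derivable refinements. The third, with G, makes sequencing monotone. The fourth gives 1 ≤ α\* and αα\* ≤ α\*. The fifth, with G, gives the rule

$$\text{if }\vdash\alpha\beta\le\beta,\text{ then }\vdash\alpha^*\beta\le\beta. \tag{ind}$$

Every link in the chains of equalities and inequalities below is a derivable formula.

### Tests and assignments

Put

$$h\equiv x{:=}{*},\qquad z\equiv x{:=}0.$$

We use the following instances of axioms of [2]. The axioms are reprinted in [1, Fig. 1 and Appendix A].

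| Name | Formula |
|---|---|
| (test) | (?φ ≤ ?ψ) ↔ (φ → ψ) |
| (:=) | z = h; ?(x=0) |
| (merge) | h; ?p(x); h = h; ?∃y p(y) |
| (det) | (zα ≤ zβ) ↔ \[z\](α ≤ β) |
| (vac) | [z]φ ↔ φ, for blind φ |

Here (vac) is the ordinary assignment axiom [x:=f]p(x) ↔ p(f) under the uniform substitution f ↦ 0, p(·) ↦ φ. This substitution is admissible because x ∉ FV(φ).

## 3. The proof

By (test), the test of a provable formula is equivalent to 1. Apply (merge) with p(x) ≡ true and with p(x) ≡ (x=0), using (:=) in the second case. This gives hh = h and zh = h. Appending ?(x=0) to these two equations and using (:=) gives hz = z and zz = z. We record

$$hh=h,\qquad hz=z,\qquad zz=z. \tag{1}$$

**Lemma.** *If K is blind and x ∈ MBV(K), then* ⊢ hK = K.

The idea is that the formula zK = K holds when x is 0 and does not depend on x.

*Proof.* By (1) we have z(zK) = zK. Applying (det) to each direction gives

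$$\vdash[z](zK\le K)\qquad\text{and}\qquad\vdash[z](K\le zK).$$

Both K and zK are blind, and x is must-bound in both. By (F), the two postconditions are blind, so (vac) removes the boxes. Thus ⊢ zK = K, and by (1),

$$hK=hzK=zK=K.\qquad\blacksquare$$

If γ is blind, the lemma applies to K ≡ γh and gives hγh = γh. Consequently,

$$\text{if }\vdash Ah\le Bh\text{ and }\gamma\text{ is blind, then }\vdash A\gamma h\le B\gamma h, \tag{2}$$

because Aγh = Ahγh ≤ Bhγh = Bγh.

**Proof of Theorem B.** We use induction on C. For a hole the claim is the hypothesis, and for a fixed program it is reflexivity. Otherwise, for each immediate subcontext Cᵢ, put Aᵢ ≡ Cᵢ(α) and Bᵢ ≡ Cᵢ(β). Each Bᵢ is blind, and ⊢ Aᵢh ≤ Bᵢh by the induction hypothesis.

*Choice.* By distributivity and monotonicity,

$$(A_1\cup A_2)h=A_1h\cup A_2h\le B_1h\cup B_2h=(B_1\cup B_2)h.$$

*Sequence.* By monotonicity and then (2),

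$$A_1A_2h\le A_1B_2h\le B_1B_2h.$$

*Loop.* By (2) and unfolding, $A_1B_1^*h\le B_1B_1^*h\le B_1^*h$. Using $1\le B_1^*$ and then (ind),

$$A_1^*h\le A_1^*B_1^*h\le B_1^*h.\qquad\blacksquare$$

**Proof of Theorem A.** Since x is fresh in C, the fixed programs of C are blind. The programs α and αh are blind too, and αh = (αh)h by (1). Theorem B, applied once in each direction, gives ⊢ C(α)h = C(αh)h. ∎

## 4. Holes inside formulas

Section 3 covers every context treated in the proof of [1, Theorem 2]. The general grammar of monotone contexts in [1] also permits holes inside tests and evolution domains. For completeness we treat these as well.

Holes inside a refinement formula cannot be allowed in general. Take the monotone context C ≡ ?¬(□ ≤ 1) and the program α ≡ 1. The formula 1 ≤ 1 is true in every state, while 1h ≤ 1 is false in every state. So C(α)h has no runs, whereas C(αh)h behaves as h. Their equivalence is invalid and therefore not derivable.

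Every other position is allowed.

**Proposition.** *Theorem A also holds for contexts with program holes inside tests or evolution domains, provided no hole lies inside a refinement formula.*

*Proof.* For blind φ, the standard axioms [Ah]φ ↔ [A][h]φ and [h]φ ↔ ∀x φ, with monotonicity of boxes, give ⊢ [Ah]φ ↔ [A]φ. The refinement axiom γ ≤ δ → ([δ]φ → [γ]φ) therefore yields:

$$\text{if }\vdash Ah\le Bh\text{ and }\varphi\text{ is blind, then }\vdash[B]\varphi\to[A]\varphi. \tag{3}$$

Put β ≡ αh. For every subexpression D of C, both D(α) and D(β) are blind. Indeed, x is fresh in C, and refinement is the only constructor that can turn a variable that is merely bound in an argument into a free variable.

We show by induction on D that ⊢ D(α)h = D(β)h when D is a program, and that ⊢ D(α) ↔ D(β) when D is a formula. Holes, hole-free expressions, choice, sequence and repetition are handled as in Section 3, in both directions. Connectives and quantifiers follow by first-order reasoning, and tests follow by (test). Boxes follow from (3) in both directions and monotonicity of boxes.

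For evolution domains we use the dRL axiom (ODE) in the form

$$\{y'=\theta\,\&\,\varphi\}\le\{y'=\theta\,\&\,\psi\}\;\leftrightarrow\;[y'=\theta\,\&\,\varphi](y'=\theta\wedge\psi).$$

By reflexivity, its right side is derivable when ψ ≡ φ. By monotonicity of boxes, it is then derivable whenever ⊢ φ → ψ. So provably equivalent domains give provably equivalent programs, which completes the induction. ∎

## 5. Comparison and consequences

| | Proof in [1] | Section 3 |
|---|---|---|
| Added axioms, each needing a soundness proof | 2 | 0 |
| Structural inductions | over programs and over contexts | over contexts |
| Loop-induction arguments | 3 | 1 |
| Auxiliary loop identities | 2 | 0 |
| Case analysis of tests, assignments and differential equations | yes | no |

**Programs that write x and then read it.** The sequential case of the program induction in [1, Lemma 5] infers x ∉ FV(γ) from x ∉ FV(β;γ). This inference can fail when β must write x. Programs that begin with an assignment to x are treated separately there, but a program such as (x:=0 ∪ x:=1); y:=x needs a further argument. Our lemma never decomposes its program, so it covers these cases directly.

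**One of the added axioms is derivable.** Let K be the differential equation {y′=f(y) & q(y)}. The variable y′ is must-bound and not free in K. Taking x ≡ y′ in the lemma gives ⊢ y′:=∗; K = K, which is the differential-equation axiom added in [1, Appendix C]. The other added axiom, commutation, is not needed. An implementation that stores separate axioms for differential symbols still needs the differential copies of the assignment axioms of Section 2.

**Length of derivations.** The lemma and each case of Theorem B use a bounded number of inferences. For a context as in Section 1 with one hole at depth d, Theorem A therefore has a derivation with O(d+1) inferences. This number does not depend on α or on the fixed programs of C. Here a uniform substitution, including its usual free-variable check, counts as one inference. The derivation in [1] recurses through the bodies of the loops enclosing the hole.

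**Transfer of safety proofs.** Under the hypotheses of Theorem B, statement (3) gives

$$\vdash[C(\beta)]\varphi\to[C(\alpha)]\varphi\qquad\text{for every blind }\varphi.$$

This is the ghost-refactoring step for which Theorem A was introduced. In [1] it is obtained from a ghost equivalence by two applications of Theorem A and a contextual-equivalence rule. Here it follows directly from a one-sided ghost refinement.
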